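\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fhi}{\varphi}
\newcommand{\io}{\int_\Omega}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\Hn}{H^2_{\boldsymbol n}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tm}{\tilde\mu}
\newcommand{\ta}{\tilde\alpha}

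\title{A short proof of global existence and weak-strong uniqueness\\
for a Cahn--Hilliard model with chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lasarzik, Rocca and Schimperna recently studied a Cahn--Hilliard equation with logarithmic potential for a phase variable $\fhi$, coupled to a Keller--Segel type equation for a nutrient $\sigma$, without logistic damping. They proved global existence of weak solutions, local existence of strong solutions, and weak-strong uniqueness. We give shorter, self-contained proofs of these results. Since $\fhi$ is bounded, the energy dissipation controls the gradient of $(\sigma e^{-\chi\fhi})^{1/2}$, and Sobolev's inequality places $\sigma$ in $L^{4/3}(0,T;L^2(\Omega))$. This bound replaces the Orlicz space estimates of the original argument. Approximate solutions come from a time discretization in which each step consists of one convex minimization and one linear elliptic problem. As by-products, the energy inequality holds with no correction term, and two assumptions on the data can be dropped.

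\medskip
\noindent{\bf Key words:} Cahn--Hilliard equation, chemotaxis, singular potential, time discretization, weak solutions, weak-strong uniqueness.

\medskip
\noindent{\bf AMS (MOS) Subject Classification:} 35D30, 35K61, 35Q92, 92C17.
\end{abstract}

\section{Introduction}

This paper is concerned with the initial-boundary value problem
\begin{subequations}\label{eq}
\begin{align}
 &\partial_t\fhi=\Delta\mu,\qquad \mu=-\Delta\fhi+F'(\fhi)-\chi\sigma &&\text{in }Q,\label{eq:1}\\
 &\partial_t\sigma-\dive\big(\sigma\nabla(\ln\sigma-\chi\fhi)\big)=\alpha(\fhi,\sigma)\sigma &&\text{in }Q,\label{eq:2}\\
 &\dn\fhi=\dn\mu=\sigma\,\dn(\ln\sigma-\chi\fhi)=0 &&\text{on }\partial\Omega\times(0,T),\\
 &\fhi(0)=\fhi_0,\qquad\sigma(0)=\sigma_0 &&\text{in }\Omega,
\end{align}
\end{subequations}
where $Q=\Omega\times(0,T)$, the domain $\Omega\subset\R^d$ is smooth and bounded, $d\in\{2,3\}$, and $T>0$ is arbitrary. In tumor growth modelling, $\fhi$ distinguishes tumor from healthy tissue, $\mu$ is the chemical potential, and $\sigma$ is the concentration of a nutrient. The nutrient drifts towards the tumor with strength $\chi>0$, as in the Keller--Segel model \cite{KS}, and reacts at a bounded rate $\alpha$. The potential is the logarithmic one,
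\begin{equation}\label{F}
 F(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-\frac\lambda2r^2,\qquad r\in[-1,1],
\end{equation}
and it confines $\fhi$ to $[-1,1]$. The free energy
\[
 \calE(\fhi,\sigma)=\io\Big(\frac12|\nabla\fhi|^2+F(\fhi)+\sigma(\ln\sigma-1)+\chi\sigma(1-\fhi)\Big)
\]
is dissipated, up to the reaction term, at the rate
\begin{equation}\label{G}
 \io\big(|\nabla\mu|^2+|G|^2\big),\qquad\text{where }\ G:=\sqrt\sigma\,\nabla(\ln\sigma-\chi\fhi).
\end{equation}

The first existence results for this coupling limit the growth of $\sigma$ by an additional mechanism. Rocca, Schimperna and Signori \cite{RSS} use a logistic source. So do Giorgini, He and Wu \cite{GHW}, who include fluid flow, and Schimperna and Segatti \cite{SS}, who construct the global attractor. Schimperna \cite{Sch} assumes instead that the chemotactic sensitivity is sublinear in $\sigma$.

Problem \eqref{eq} has neither mechanism. It was solved by Lasarzik, Rocca and Schimperna \cite{LRS}, whose proof is the only one we know. Their construction starts from the existence theorem of \cite{Sch} and removes two regularizations in turn. Since they control $\sigma$ only in $L\log L$, they need further $L\log L$ estimates for $F'(\fhi)$, $\Delta\fhi$ and $\ln\sigma$, a Cauchy argument for $\nabla\fhi$, and a correction term in the energy inequality.

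Our starting point is that \eqref{G} contains more information than this. Set
\begin{equation}\label{w}
 w:=\sigma e^{\chi(1-\fhi)}.
\end{equation}
Because $|\fhi|\le1$, the function $w$ is comparable to $\sigma$, and $|\nabla\sqrt w|$ is comparable to $|G|$. Sobolev's inequality then bounds $\sigma$ in $L^{4/3}(0,T;L^2(\Omega))$. Consequently the second equation of \eqref{eq:1} is an elliptic equation with right-hand side in $L^2(\Omega)$, and all the steps just listed become unnecessary. The same substitution supplies the approximation. With $\fhi$ frozen, an implicit Euler step for \eqref{eq:2} is a linear symmetric problem for $w$ with a maximum principle. Alternating it with a Cahn--Hilliard step gives approximate solutions that satisfy the energy inequality and stay away from the singularities of $F'$ and of the logarithm. No fixed point argument is needed, and there is a single passage to the limit.

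The ingredients have a history. The substitution \eqref{w} is Slotboom's \cite{Slot} and is familiar in chemotaxis, see \cite{FT}. Transferring a functional inequality across a bounded weight is the idea behind the Holley--Stroock lemma \cite{HS}. Our scheme combines the splitting of Liu, Wang and Zhou \cite{LWZ} for the Keller--Segel system with the convex-concave splitting of \cite{ES,Eyre}. The mean of $\mu$ is estimated as in \cite{KNP,MZ}. From \cite{LRS} we take the notion of solution, the idea of obtaining compactness through $\ln\sigma$, the choice of higher order estimates for strong solutions, and the relative energy (see also \cite{HLP}). No result of \cite{LRS} or \cite{Sch} is used. Apart from textbook facts, we quote only a discrete Aubin--Lions lemma and, for strong solutions, maximal regularity for the heat equation.

\medskip\noindent{\bf Plan of the paper.}
The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:pre} collects four lemmas. Global existence is proved in Section~\ref{sec:global}. Section~\ref{sec:local} obtains strong solutions from the same scheme, and Section~\ref{sec:ws} proves weak-strong uniqueness.

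\section{Assumptions and main results}\label{sec:main}

\subsection{Notation}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $\Hn=\{v\in H^2(\Omega):\dn v=0\}$. The scalar product and norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. Positive and negative parts are $v_\pm=\max\{\pm v,0\}$. On functions of zero mean, $\calN$ is the inverse of the Neumann operator $-\Delta$, and $\|v\|_*=\|\nabla\calN v\|$. Thus $\|v\|^2\le\|\nabla v\|\,\|v\|_*$ if $v\in V$ has zero mean. The subscript in $C_w$ indicates weak continuity. Throughout, $p\in(d,\infty)$ is arbitrary, so that $W^{1,p}(\Omega)\subset C(\overline\Omega)$.

\subsection{Weak solutions}

\begin{hypothesis}\label{hyp:1}
The constants satisfy $\chi>0$ and $\lambda\ge0$, and $F$ is given by \eqref{F}. The function $\alpha:\R^2\to\R$ is Lipschitz continuous and takes values in a bounded interval $[\underline\alpha,\overline\alpha]$. We set $A=\sup|\alpha|$ and $\beta(r)=F'(r)+\lambda r=\ln\frac{1+r}{1-r}$.
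\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
The datum $\fhi_0\in V$ satisfies $|\fhi_0|\le1$ and has mean $m\in(-1,1)$. The datum $\sigma_0$ is positive a.e., and $\sigma_0\ln(1+\sigma_0)$ and $\ln\sigma_0$ belong to $L^1(\Omega)$.
\end{hypothesis}

The following is the solution concept of \cite{LRS}. We abbreviate $\ell=\ln\sigma$, write $\alpha$ for $\alpha(\fhi,\sigma)$, and define $G$ by \eqref{G}.

\begin{definition}\label{def:weak}
A triple $(\fhi,\mu,\sigma)$ is a \emph{weak solution} of \eqref{eq} if the following hold.

\smallskip\noindent(i) We have $|\fhi|<1$ and $\sigma>0$ a.e.\ in $Q$, and
\begin{align*}
 &\fhi\in C_w([0,T];V)\cap H^1(0,T;V'),\qquad\Delta\fhi\in L^1(Q),\qquad\mu\in L^2(0,T;V),\\
 &\beta(\fhi)\in L^2(0,T;L^1(\Omega)),\qquad\beta(\fhi)\ln(1+|\beta(\fhi)|)\in L^1(Q),\qquad G\in L^2(Q),\\
 &\sigma\in C_w([0,T];L^1(\Omega))\cap H^1(0,T;W^{2,p}(\Omega)'),\qquad\sigma(\ell+1)\in L^\infty(0,T;L^1(\Omega)),\\
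 &\ell\in L^\infty(0,T;L^1(\Omega))\cap L^2(0,T;V)\cap BV(0,T;W^{1,p}(\Omega)').
\end{align*}
(ii) We have $\fhi(0)=\fhi_0$ and $\sigma(0)=\sigma_0$. For all $\psi\in V$ and $\vartheta\in W^{2,p}(\Omega)$, a.e.\ in $(0,T)$,
\begin{equation}\label{weak}
 \langle\partial_t\fhi,\psi\rangle+(\nabla\mu,\nabla\psi)=0,\qquad
 \langle\partial_t\sigma,\vartheta\rangle+\io\sqrt\sigma\,G\cdot\nabla\vartheta=\io\alpha\sigma\vartheta.
\end{equation}
The second equation of \eqref{eq:1} holds a.e.\ in $Q$. The condition $\dn\fhi=0$ holds in the sense of traces, that is, $-\io\psi\Delta\fhi=(\nabla\fhi,\nabla\psi)$ for smooth $\psi$, and hence for $\psi\in V\cap L^\infty(\Omega)$.

\smallskip\noindent(iii) For $\theta\in C^1([0,T];W^{1,p}(\Omega))$ let
\[
 \calL(\theta):=\int_Q\big[\nabla(\ell-\chi\fhi)\cdot(\theta\nabla\ell-\nabla\theta)+\alpha\theta+\ell\,\partial_t\theta\big]
 -\langle\ell(T),\theta(T)\rangle+\io\theta(0)\ln\sigma_0 .
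\]
There is a constant $\zeta\ge0$, computable from the data, such that every such $\theta$ satisfies the \emph{entropy inequality}
\begin{equation}\label{entropy}
 \calL(\theta)\le\|\theta_-\|_{C(\overline Q)}\Big(\zeta-\int_Q|\nabla\ell|^2\Big).
\end{equation}
(iv) There is a constant $Z\ge0$, computable from the data, such that for every $t\in[0,T]$ the \emph{energy inequality} holds:
\begin{align}
 \calE(\fhi(t),\sigma(t))+\int_0^t\big(\|\nabla\mu\|^2+\|G\|^2\big)
 &\le\calE(\fhi_0,\sigma_0)+\int_0^t\!\io\alpha\sigma\big(\ell+\chi(1-\fhi)\big)\notag\\
 &\quad+\overline\alpha_+\Big[Z-\int_0^t\!\io\big(\sigma(\ell-1)+1\big)\Big].\label{energy}
\end{align}
\end{definition}

\begin{theorem}[Global existence of weak solutions]\label{thm:global}
Under Hypotheses~\ref{hyp:1} and~\ref{hyp:2}, problem \eqref{eq} has a weak solution on $(0,T)$ for every $T>0$. This solution also satisfies
\begin{equation}\label{extra}
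 \sigma,\ \beta(\fhi)\in L^{4/3}(0,T;H),\qquad\fhi\in L^{4/3}(0,T;\Hn),
\end{equation}
and \eqref{energy} holds without its last term.
\end{theorem}

A \emph{strong solution} on $(0,T_0)$ is a triple with $\sigma\ge0$ and
\begin{equation}\label{strong}
\begin{aligned}
 &\fhi\in W^{1,\infty}(0,T_0;V')\cap H^1(0,T_0;V)\cap L^\infty(0,T_0;W^{2,6}(\Omega)),\\
 &\beta(\fhi)\in L^\infty(0,T_0;L^6(\Omega)),\qquad\mu\in L^\infty(0,T_0;V),\\
 &\sigma\in W^{1,4}(0,T_0;L^3(\Omega))\cap L^4(0,T_0;W^{2,3}(\Omega))\cap L^\infty(\Omega\times(0,T_0)),
\end{aligned}
\end{equation}
that satisfies \eqref{eq} almost everywhere. Here $\sigma\nabla\ln\sigma$ is read as $\nabla\sigma$.

\begin{theorem}[Local existence of strong solutions]\label{thm:local}
Assume in addition that $\fhi_0,\sigma_0\in\Hn$ and $-\Delta\fhi_0+F'(\fhi_0)\in V$. Then \eqref{eq} has a strong solution on $(0,T_0)$, for some $T_0\in(0,T]$ depending only on the data.
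\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{thm:ws}
Under Hypothesis~\ref{hyp:1}, a weak solution on $(0,T)$ and a strong solution on $(0,T_0)$, $T_0\le T$, with the same initial data coincide a.e.\ in $\Omega\times(0,T_0)$.
\end{theorem}

\begin{remark}
These statements contain the three theorems of \cite{LRS}. Property \eqref{extra} and the removal of the last term of \eqref{energy} for general $\alpha$ are additions. Two assumptions made there are not needed: an $L\log L$ condition on $(\ln\sigma_0)_-$ for existence, and Lipschitz continuity of $\alpha$ with respect to $\sqrt\sigma$ for uniqueness.
\end{remark}

\section{Preliminaries}\label{sec:pre}

The first lemma is the estimate announced in the introduction.

\begin{lemma}[Gain of summability]\label{lem:gain}
Let $\fhi,\sigma\in V$, with $|\fhi|\le1$ and with $\sigma$ between two positive constants. Then, for some $C=C(\Omega,\chi)$,
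\[
 \|\sigma\|^{4/3}\le C\|\sigma\|_1^{1/3}\big(\|\sigma\|_1+\|G\|^2\big).
\]
\end{lemma}

\begin{proof}
The function \eqref{w} satisfies $\sigma\le w\le e^{2\chi}\sigma$ and $2\nabla\sqrt w=\sqrt{w/\sigma}\,G$. Since $V\subset L^6(\Omega)$, we get $\|\sigma\|_3\le\|\sqrt w\|_6^2\le C(\|\sigma\|_1+\|G\|^2)$. H\"older's inequality $\|\sigma\|^{4/3}\le\|\sigma\|_1^{1/3}\|\sigma\|_3$ concludes the proof.
\end{proof}

The next two lemmas solve the two halves of a time step.

\begin{lemma}[Cahn--Hilliard step]\label{lem:CH}
Let $\tau>0$ and $g\in L^\infty(\Omega)$, and let $\psi\in V$ have mean $m\in(-1,1)$. There are $\fhi,\mu\in\Hn$ with $\|\fhi\|_\infty<1$ and
\[
 \fhi-\psi=\tau\Delta\mu,\qquad-\Delta\fhi+\beta(\fhi)=\mu+g.
\]
\end{lemma}

\begin{proof}
For $n>|\beta(m)|$, let $\beta_n:\R\to[-n,n]$ be the nondecreasing Lipschitz function that equals $\beta$ where $|\beta|\le n$ and $\pm n$ elsewhere. Let $B_n(r)=\int_0^r\beta_n\ge0$. The convex and coercive functional
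\[
 v\mapsto\frac1{2\tau}\|v-\psi\|_*^2+\frac12\|\nabla v\|^2+\io\big(B_n(v)-gv\big)
\]
has a minimizer $\fhi$ among the $v\in V$ of mean $m$. Comparison with $v\equiv m$ bounds $\|\fhi\|_V$ independently of $n$. By the Euler--Lagrange equation and elliptic regularity, $\fhi\in\Hn$ and, for some $c\in\R$,
\[
 -\Delta\fhi+\beta_n(\fhi)=f:=\mu+g,\qquad\mu:=c-\tau^{-1}\calN(\fhi-\psi)\in\Hn.
\]
Since $H^2(\Omega)\subset C(\overline\Omega)$, we have $\sup f-\inf f\le K$ with $K$ independent of $n$. Test the equation with $(\beta_n(\fhi)-\sup f)_+$ and with $-(\beta_n(\fhi)-\inf f)_-$. Both are nondecreasing functions of $\fhi$, so we obtain $\inf f\le\beta_n(\fhi)\le\sup f$. The continuous function $\fhi$ takes the value $m$ somewhere, and therefore $|\beta_n(\fhi)|\le|\beta(m)|+K$. If $n>|\beta(m)|+K$, this gives $\|\fhi\|_\infty<1$ and $\beta_n(\fhi)=\beta(\fhi)$.
\end{proof}

\begin{lemma}[Nutrient step]\label{lem:nut}
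Let $\tau>0$, let $\fhi\in V$ with $|\fhi|\le1$, and let $a\in L^\infty(\Omega)$ with $\tau|a|\le\frac12$. Let $s$ be a measurable function between two positive constants. There is $\sigma\in V$, also between two positive constants, such that
\[
 (\sigma-s,v)+\tau\big(\sigma\nabla(\ln\sigma-\chi\fhi),\nabla v\big)=\tau(a\sigma,v)\qquad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
Put $\omega=e^{\chi(\fhi-1)}$ and $b=(1-\tau a)\omega$. Both lie between positive constants. For $\sigma=\omega w$ the problem reads
\[
 (bw,v)+\tau(\omega\nabla w,\nabla v)=(s,v),
\]
and the Lax--Milgram lemma gives a solution $w\in V$. Testing with $(w-\sup(s/b))_+$ and $(w-\inf(s/b))_-$ shows that $\inf(s/b)\le w\le\sup(s/b)$.
\end{proof}

Given $\tau=T/N$ and a sequence $u^0,\dots,u^N$, we set $t_k=k\tau$. We denote by $u_\tau$ and $u_\tau^-$ the functions equal to $u^k$ and to $u^{k-1}$, respectively, on $(t_{k-1},t_k]$, and we put $u_\tau(0)=u^0$.

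\begin{lemma}[Discrete Aubin--Lions lemma, {\cite[Thm.~1]{DJ}}]\label{lem:AL}
Let $X\subset B\subset Y$ be continuously embedded Banach spaces, the first embedding being compact, and let $1\le q<\infty$. If $\|u_\tau\|_{L^q(0,T;X)}+\sum_{k=2}^N\|u^k-u^{k-1}\|_Y$ stays bounded as $\tau\to0$, then $(u_\tau)$ is relatively compact in $L^q(0,T;B)$.
\end{lemma}

\section{Global existence of weak solutions}\label{sec:global}

\subsection{Proof of Theorem~\ref{thm:global}: discrete system}

Let $\tau=T/N\le1$ be so small that $\tau A\le\frac12$. We start from
\[
 \fhi^0=\fhi_0,\qquad\sigma^0=\min\{\max\{\sigma_0,\tau\},1/\tau\}.
\]
Since $\sigma^0$ lies between $1$ and $\sigma_0$, dominated convergence shows that $\sigma^0$, $\ln\sigma^0$ and $\sigma^0\ln\sigma^0$ converge in $L^1(\Omega)$ to $\sigma_0$, $\ln\sigma_0$ and $\sigma_0\ln\sigma_0$ as $\tau\to0$.

For $k=1,\dots,N$, put $\alpha^k=\alpha(\fhi^{k-1},\sigma^{k-1})$. We use Lemma~\ref{lem:CH} and then Lemma~\ref{lem:nut} to solve
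\begin{gather}
 \fhi^k-\fhi^{k-1}=\tau\Delta\mu^k,\label{S1}\\
 -\Delta\fhi^k+\beta(\fhi^k)=\mu^k+\lambda\fhi^{k-1}+\chi\sigma^{k-1},\label{S2}\\
 (\sigma^k-\sigma^{k-1},v)+\tau\big(\sigma^k\nabla(\ell^k-\chi\fhi^k),\nabla v\big)=\tau(\alpha^k\sigma^k,v)\qquad\text{for all }v\in V,\label{S3}
\end{gather}
where $\ell^k=\ln\sigma^k$. For $k\ge1$ the functions $\fhi^k$ and $\mu^k$ belong to $\Hn$, and $\fhi^k$ has mean $m$ and is bounded away from $\pm1$. The function $\sigma^k\in V$ lies between two positive constants. All test functions used below are therefore admissible. We define $G^k$ and $w^k$ from $(\fhi^k,\sigma^k)$ by \eqref{G} and \eqref{w}.

\subsection{Proof of Theorem~\ref{thm:global}: a priori estimates}

The constants $c,C>0$ below are computable from the data and do not depend on $\tau$ or $k$. Sums run over $k=1,\dots,N$ unless stated otherwise.

\medskip\noindent{\bf Energy.}
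Test \eqref{S2} with $\fhi^k-\fhi^{k-1}$ and use \eqref{S1}. Test \eqref{S3} with $\ln w^k=\ell^k+\chi(1-\fhi^k)$. The functions $F(r)+\frac\lambda2r^2$, $r^2$ and $r(\ln r-1)$ are convex, so
\begin{align*}
 \calE(\fhi^k,\sigma^{k-1})-\calE(\fhi^{k-1},\sigma^{k-1})&\le(\mu^k,\fhi^k-\fhi^{k-1})=-\tau\|\nabla\mu^k\|^2,\\
 \calE(\fhi^k,\sigma^k)-\calE(\fhi^k,\sigma^{k-1})&\le(\sigma^k-\sigma^{k-1},\ln w^k)=-\tau\|G^k\|^2+\tau(\alpha^k\sigma^k,\ln w^k).
\end{align*}
With $E^k=\calE(\fhi^k,\sigma^k)$, the sum of these inequalities is
\begin{equation}\label{dE}
 E^k+\tau\big(\|\nabla\mu^k\|^2+\|G^k\|^2\big)\le E^{k-1}+\tau(\alpha^k\sigma^k,\ln w^k).
\end{equation}
As $|\fhi^k|\le1$, we have $\|\fhi^k\|_V^2+\io\sigma^k(1+|\ell^k|)\le C(E^k+C)$. In particular, the last term of \eqref{dE} is at most $C\tau(E^k+C)$. For small $\tau$, the discrete Gr\"onwall lemma gives
\begin{equation}\label{est:1}
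 \max_{0\le k\le N}\Big(\|\fhi^k\|_V^2+\io\sigma^k(1+|\ell^k|)\Big)+\tau\sum_k\big(\|\nabla\mu^k\|^2+\|G^k\|^2\big)\le C.
\end{equation}

\medskip\noindent{\bf Summability of the nutrient.}
Lemma~\ref{lem:gain} and \eqref{est:1} give $\tau\sum_k\|\sigma^k\|^{4/3}\le C$. Since also $\|\sigma^0\|^2\le\tau^{-1}\|\sigma^0\|_1$, we conclude that
\begin{equation}\label{est:2}
 \|\sigma_\tau\|_{L^{4/3}(0,T;H)}+\|\sigma^-_\tau\|_{L^{4/3}(0,T;H)}\le C.
\end{equation}

\medskip\noindent{\bf Chemical potential and phase variable.}
We have $\beta(r)(r-m)\ge c|\beta(r)|-C$ on $(-1,1)$, because near $\pm1$ the factor $r-m$ has the sign of $\beta(r)$ and stays away from zero. Test \eqref{S2} with $\fhi^k-m$, which is bounded and has zero mean. Poincar\'e's inequality and \eqref{est:1} give $\|\beta(\fhi^k)\|_1\le C(1+\|\nabla\mu^k\|)$. Integrating \eqref{S2} then bounds the mean of $\mu^k$, so that
\begin{equation}\label{est:mu}
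 \|\beta(\fhi^k)\|_1+\|\mu^k\|_V\le C(1+\|\nabla\mu^k\|).
\end{equation}
Next let $q\in\{2,6\}$ and test \eqref{S2} with $\beta(\fhi^k)^{q-1}$. The Laplacian contributes a nonnegative term, so $\|\beta(\fhi^k)\|_q$ is at most the $L^q$ norm of the right-hand side of \eqref{S2}. By elliptic regularity,
\begin{equation}\label{est:ell}
 \|\beta(\fhi^k)\|_q+\|\fhi^k\|_{W^{2,q}(\Omega)}\le C\big(1+\|\nabla\mu^k\|+\|\sigma^{k-1}\|_q\big).
\end{equation}
In this section we need only $q=2$. With \eqref{S1} and \eqref{est:1}--\eqref{est:mu}, it yields
\begin{multline}\label{est:3}
 \|\mu_\tau\|_{L^2(0,T;V)}+\|\beta(\fhi_\tau)\|_{L^2(0,T;L^1(\Omega))}+\|\beta(\fhi_\tau)\|_{L^{4/3}(0,T;H)}\\
 +\|\fhi_\tau\|_{L^{4/3}(0,T;H^2(\Omega))}+\sum_k\|\fhi^k-\fhi^{k-1}\|_{V'}\le C.
\end{multline}

\medskip\noindent{\bf Logarithm of the nutrient.}
Let $\xi^k=\sigma^{k-1}/\sigma^k-1-\ln(\sigma^{k-1}/\sigma^k)\ge0$. For $\theta\in W^{1,p}(\Omega)$, the choice $v=\theta/\sigma^k$ in \eqref{S3} gives
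\begin{equation}\label{dlog}
 (\ell^k-\ell^{k-1},\theta)=(\xi^k,\theta)+\tau\io\big[\nabla(\ell^k-\chi\fhi^k)\cdot(\theta\nabla\ell^k-\nabla\theta)+\alpha^k\theta\big].
\end{equation}
Take $\theta=1$ and sum up to $n$. Young's inequality and \eqref{est:1} yield
\[
 -\io\ell^n+\sum_{k\le n}\Big(\|\xi^k\|_1+\frac\tau2\|\nabla\ell^k\|^2\Big)\le C.
\]
Since $|\ell^n|\le2\sigma^n-\ell^n$, this also bounds $\|\ell^n\|_1$. For general $\theta$, identity \eqref{dlog} shows that
\[
 \|\ell^k-\ell^{k-1}\|_{W^{1,p}(\Omega)'}\le C\big(\|\xi^k\|_1+\tau+\tau\|\nabla\ell^k\|^2\big).
\]
Altogether,
\begin{equation}\label{est:4}
 \max_k\|\ell^k\|_1+\|\ell_\tau\|_{L^2(0,T;V)}+\sum_k\|\ell^k-\ell^{k-1}\|_{W^{1,p}(\Omega)'}\le C.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:global}: passage to the limit}

Apply Lemma~\ref{lem:AL} to $\fhi_\tau$ with $H^2(\Omega)\subset V\subset V'$ and $q=4/3$, and to $\ell_\tau$ with $V\subset H\subset W^{1,p}(\Omega)'$ and $q=2$. Recall that $\fhi_\tau$ is bounded in $L^\infty(0,T;V)$. Along a subsequence $\tau\to0$ we obtain
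\begin{equation}\label{conv}
\begin{aligned}
 &\fhi_\tau\to\fhi&&\text{strongly in }L^2(0,T;V),\text{ weakly in }L^{4/3}(0,T;\Hn),\text{ and a.e.},\\
 &\ell_\tau\to\ell&&\text{strongly in }L^2(Q),\text{ weakly in }L^2(0,T;V),\text{ and a.e.},\\
 &\mu_\tau\to\mu&&\text{weakly in }L^2(0,T;V).
\end{aligned}
\end{equation}
Thus $\sigma_\tau\to\sigma:=e^\ell>0$ a.e. Fatou's lemma and \eqref{est:3} force $|\fhi|<1$ a.e., and hence $\beta(\fhi_\tau)\to\beta(\fhi)$ a.e. Both sequences are bounded in $L^{4/3}(Q)$, so they converge in $L^1(Q)$ by Vitali's theorem. By continuity of translations, $\fhi^-_\tau\to\fhi$ and $\sigma^-_\tau\to\sigma$ in $L^1(Q)$ too. We may therefore assume that $\alpha_\tau\to\alpha(\fhi,\sigma)$ a.e. Letting $\tau\to0$ in \eqref{S2} gives the second equation of \eqref{eq:1}, and $\dn\fhi=0$ is part of \eqref{conv}.

Next, $\sqrt{\sigma_\tau}\to\sqrt\sigma$ strongly and $\nabla(\ell_\tau-\chi\fhi_\tau)\to\nabla(\ell-\chi\fhi)$ weakly in $L^2(Q)$. Hence $G_\tau\to G$ weakly in $L^1(Q)$, and by \eqref{est:1} weakly in $L^2(Q)$. In turn, $\sqrt{\sigma_\tau}\,G_\tau\to\sqrt\sigma\,G$ weakly in $L^1(Q)$.

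By lower semicontinuity, the bounds \eqref{est:1}, \eqref{est:2}, \eqref{est:3} and \eqref{est:4} pass to the limit. This gives \eqref{extra}, the $BV$ regularity of $\ell$, and all the integrability properties in Definition~\ref{def:weak}(i).

It remains to treat the time derivatives. Fix $t\in[0,T]$ and let $t^\tau=\tau\lceil t/\tau\rceil$. Summing \eqref{S1} and \eqref{S3}, we find for $\psi\in V$ and $\vartheta\in W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ that
\begin{align*}
 (\fhi_\tau(t)-\fhi_0,\psi)&=-\int_0^{t^\tau}(\nabla\mu_\tau,\nabla\psi),\\
 (\sigma_\tau(t)-\sigma^0,\vartheta)&=\int_0^{t^\tau}\!\!\io\big(\alpha_\tau\sigma_\tau\vartheta-\sqrt{\sigma_\tau}\,G_\tau\cdot\nabla\vartheta\big).
\end{align*}
The integrands on the right converge weakly in $L^1(Q)$, so the right-hand sides converge. By \eqref{est:1} and the Dunford--Pettis theorem, the functions $\fhi_\tau(t)$ and $\sigma_\tau(t)$ stay in fixed weakly compact subsets of $V$ and $L^1(\Omega)$. Hence they converge weakly for every $t$. Taking the limits as representatives of $\fhi$ and $\sigma$, we have
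\begin{equation}\label{everyt}
 \fhi_\tau(t)\to\fhi(t)\ \text{ weakly in }V,\qquad\sigma_\tau(t)\to\sigma(t)\ \text{ weakly in }L^1(\Omega),\qquad t\in[0,T].
\end{equation}
The limit identities are the time-integrated form of \eqref{weak}. They give the initial conditions and, by the same weak compactness, the weak continuity of $\fhi$ and $\sigma$. Since $\nabla\mu\in L^2(Q)$ and $\sqrt\sigma\,G,\ \alpha\sigma\in L^2(0,T;L^1(\Omega))$, they also give $\partial_t\fhi\in L^2(0,T;V')$ and $\partial_t\sigma\in L^2(0,T;W^{2,p}(\Omega)')$. Parts (i) and (ii) of Definition~\ref{def:weak} are proved.

\subsection{Proof of Theorem~\ref{thm:global}: entropy and energy inequalities}\label{sub:ineq}

For bounded $\eta\ge0$, the functional $v\mapsto\io\eta\,(v-\ln v)$ on nonnegative functions in $L^1(\Omega)$ is convex, and it is lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous. With \eqref{est:4} and \eqref{everyt}, this shows that $\|\ln\sigma(T)\|_1\le C$ and
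\begin{equation}\label{end}
 \limsup_{\tau\to0}\io\eta\,\ell^N\le\io\eta\ln\sigma(T).
\end{equation}
We choose the $BV$ representative of $\ell$ with endpoint values $\ln\sigma_0$ and $\ln\sigma(T)$.

Let $\theta\in C^1([0,T];W^{1,p}(\Omega))$ be nonnegative. Use $\theta(t_{k-1})$ in \eqref{dlog}, drop the term containing $\xi^k$, and sum by parts. With $\theta^k=\theta(t_k)$, the result is
\[
 \int_Q\big[\nabla(\ell_\tau-\chi\fhi_\tau)\cdot(\theta^-_\tau\nabla\ell_\tau-\nabla\theta^-_\tau)+\alpha_\tau\theta^-_\tau+\ell_\tau\partial_t\theta\big]
 \le(\ell^N,\theta(T))-(\ell^0,\theta(0)).
\]
Here $\theta_\tau^-\to\theta$ in $L^\infty(0,T;W^{1,p}(\Omega))$, hence uniformly. The term $\int_Q\theta|\nabla\ell_\tau|^2$ is weakly lower semicontinuous, and the other terms on the left converge by \eqref{conv}. Together with \eqref{end}, this gives $\calL(\theta)\le0$.

For $\theta$ of arbitrary sign, let $\kappa=\|\theta_-\|_{C(\overline Q)}$. By linearity,
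\[
 \calL(\theta)=\calL(\theta+\kappa)-\kappa\calL(1)\le-\kappa\calL(1).
\]
Thus \eqref{entropy} holds for any $\zeta\ge\int_Q|\nabla\ell|^2-\calL(1)$, and this quantity is at most $C$ by the estimates above.

Finally, summing \eqref{dE} gives, for every $t\in[0,T]$,
\[
 \calE(\fhi_\tau(t),\sigma_\tau(t))+\int_0^t\big(\|\nabla\mu_\tau\|^2+\|G_\tau\|^2\big)\le\calE(\fhi_0,\sigma^0)+\int_0^{t^\tau}\!\!\io\alpha_\tau\sigma_\tau\ln w_\tau .
\]
The last integrand converges a.e.\ and is bounded by $C(1+\sigma_\tau^{7/6})$. By \eqref{est:2} and Vitali's theorem, it converges in $L^1(Q)$. On the left, $\fhi_\tau(t)$ is bounded by $1$ and converges in $H$, while $\sigma_\tau(t)$ is equi-integrable and converges weakly. Hence $\io F(\fhi_\tau(t))$ and $\io\sigma_\tau(t)(1-\fhi_\tau(t))$ converge to the expected limits. The remaining terms are convex and weakly lower semicontinuous. We obtain \eqref{energy} without its last term. That term is nonnegative if $Z$ is the bound for $\int_Q(\sigma(\ell-1)+1)$ given by \eqref{est:1}, so \eqref{energy} holds as well. Theorem~\ref{thm:global} is proved.\qed

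\section{Existence of local-in-time strong solutions}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We show that the solution just constructed is strong for a short time. Constants may now depend on the additional norms of the data. Put $Du^k=(u^k-u^{k-1})/\tau$, $\fhi^{-1}=\fhi^0$ and $\sigma^{-1}=\sigma^0$, and define $\mu^0$ by \eqref{S2} with $k=0$. Then $\sigma^0$ and $\mu^0$ are bounded in $V$. Let
\[
 Y_n=1+\|\sigma^n\|_V^2+\tau\sum_{k=1}^n\|D\sigma^k\|^2 .
\]
Apply $D$ to \eqref{S2} and test with $D\fhi^k=\Delta\mu^k$. Since $\beta$ is monotone,
\[
 \tfrac12D\|\nabla\mu^k\|^2+\|\nabla D\fhi^k\|^2\le(\lambda D\fhi^{k-1}+\chi D\sigma^{k-1},D\fhi^k).
\]
Sum over $k\le n$, and use $\|D\fhi^k\|^2\le\|\nabla\mu^k\|\,\|\nabla D\fhi^k\|$, Young's inequality and \eqref{est:1}. Combined with \eqref{est:mu} and with \eqref{est:ell} for $q=6$, this gives
\begin{equation}\label{loc}
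 \|\mu^n\|_V^2+\|\fhi^n\|_{W^{2,6}(\Omega)}^2+\|\beta(\fhi^n)\|_6^2+\tau\sum_{k=1}^n\|\nabla D\fhi^k\|^2\le CY_{n-1}.
\end{equation}
Equation \eqref{S3} is the Neumann problem
\[
 D\sigma^n-\Delta\sigma^n=f^n:=\alpha^n\sigma^n-\chi\nabla\sigma^n\cdot\nabla\fhi^n-\chi\sigma^n\Delta\fhi^n .
\]
By \eqref{loc} and the embedding $W^{2,6}(\Omega)\subset W^{1,\infty}(\Omega)$, we have $\|f^n\|^2\le CY_{n-1}\|\sigma^n\|_V^2$. Testing with $D\sigma^n$ yields
\[
 Y_n-Y_{n-1}\le\tau\|f^n+\sigma^n\|^2\le C\tau Y_{n-1}Y_n,\qquad\text{that is,}\qquad\frac1{Y_n}\ge\frac1{Y_{n-1}}-C\tau.
\]
Since $Y_0\le C$, there is $T_0\in(0,T]$, depending only on the data, such that $Y_n\le C$ whenever $t_{n-1}\le T_0$ and $\tau$ is small.

In the limit, \eqref{loc} gives the first two lines of \eqref{strong}, and $\Delta\mu=\partial_t\fhi$ gives $\mu\in L^2(0,T_0;\Hn)$. Moreover, $\sigma\in H^1(0,T_0;H)\cap L^\infty(0,T_0;V)$ solves the Neumann problem for the heat equation with source
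\[
 f=\alpha\sigma-\chi\nabla\sigma\cdot\nabla\fhi-\chi\sigma\Delta\fhi\in L^\infty(0,T_0;H).
\]
Hence $\sigma\in L^2(0,T_0;\Hn)$. By interpolation, $\nabla\sigma$ belongs to $L^4(0,T_0;L^3(\Omega))$, and then so does $f$.

We now use maximal regularity \cite{DHP}. If the source lies in $L^4(0,T_0;L^3(\Omega))$, and the initial datum lies in $B^{3/2}_{3,4}(\Omega)$ and has zero normal derivative, then the solution of this Neumann problem lies in
\[
 W^{1,4}(0,T_0;L^3(\Omega))\cap L^4(0,T_0;W^{2,3}(\Omega))\subset C([0,T_0];B^{3/2}_{3,4}(\Omega)).
\]
As $H^2(\Omega)\subset B^{3/2}_{3,4}(\Omega)\subset L^\infty(\Omega)$ for $d\le3$, the last line of \eqref{strong} follows. With this regularity, \eqref{eq} holds almost everywhere.
\end{proof}

\section{Relative energy inequality and weak-strong uniqueness}\label{sec:ws}

Let $(\fhi,\mu,\sigma)$ be any weak solution, and let $(\tp,\tm,\ts)$ be a strong solution with the same data. Note that Definition~\ref{def:weak}(i) forces $\ln\sigma_0\in L^1(\Omega)$, by the semicontinuity used in Subsection~\ref{sub:ineq}. We set $\ta=\alpha(\tp,\ts)$, $K=\sup\ts$ and
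\[
 y=\fhi-\tp,\qquad u=\sigma-\ts,\qquad h=\sigma-\ts-\ts\ln\sigma+\ts\ln\ts,
\]
with $0\ln0=0$. As in \cite{LRS}, the relative energy is
\[
 \calR=\io h+\frac M2\|y\|_*^2,\qquad\text{here with }\ M=1+\frac{\chi^2K}4 .
\]

\begin{proposition}\label{prop:rel}
For a.e.\ $t\in(0,T_0)$,
\begin{equation}\label{rel}
 \calR(t)+\int_0^t\|\nabla y\|^2\le\int_0^t\!\io\big[(\alpha-\ta)u+\ta h+M\chi uy+M\lambda y^2\big].
\end{equation}
\end{proposition}

\begin{proof}
For $\delta\in(0,1)$ let $\rho=\ts+\delta$, $z=\ell-\ln\rho$ and $h_\delta=\sigma-\rho-\rho z$. By \eqref{entropy}, $\calL(\theta)\le0$ for $\theta\ge0$. We apply this to $\theta=\eta\rho_\varepsilon$, where $0\le\eta\in C_c^1([0,T_0))$ and $\rho_\varepsilon$ is a forward mollification of $\rho$ in time. This is admissible because $W^{2,3}(\Omega)\subset W^{1,p}(\Omega)$. The functions $\rho_\varepsilon$ are uniformly bounded and converge to $\rho$ in $H^1(0,T';H)\cap L^2(0,T';V)$ for every $T'<T_0$, so we may let $\varepsilon\to0$. Letting $\eta$ approach the indicator function of $[0,t]$, and noting that $\rho\nabla\ell-\nabla\rho=\rho\nabla z$, we get for a.e.\ $t$
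\[
 -\io\rho\,\ell\,\Big|_0^t\le-\int_0^t\!\io\big[\rho\nabla(\ell-\chi\fhi)\cdot\nabla z+\alpha\rho+\ell\,\partial_t\rho\big].
\]
Add the identities $\io\sigma\big|_0^t=\int_0^t\!\io\alpha\sigma$ and $\io(\rho\ln\rho-\rho)\big|_0^t=\int_0^t\!\io\ln\rho\,\partial_t\rho$ to obtain
\[
 \io h_\delta\Big|_0^t\le\int_0^t\!\io\big[\alpha(\sigma-\rho)-\rho\nabla(\ell-\chi\fhi)\cdot\nabla z-z\,\partial_t\rho\big].
\]
The equation for $\ts$ can be written as
\[
 \partial_t\rho=\dive\big(\rho\nabla(\ln\rho-\chi\tp)\big)+\ta\rho+\delta(\chi\Delta\tp-\ta).
\]
Testing it with $z\in L^2(0,T_0;V)$ and substituting, we find
\[
 \io h_\delta\Big|_0^t\le\int_0^t\!\io\big[-\rho|\nabla z|^2+\chi\rho\nabla y\cdot\nabla z+(\alpha-\ta)(\sigma-\rho)+\ta h_\delta+\delta(\ta-\chi\Delta\tp)z\big].
\]
The first two terms in the bracket add up to at most $\frac{\chi^2}4\rho|\nabla y|^2$. The integral of the last term is $O(\delta(1+|\ln\delta|))$. Let $\delta\to0$ along a sequence. Since $h(0)=0$,
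\begin{equation}\label{rel:1}
 \io h(t)\le\int_0^t\!\io\Big[\frac{\chi^2K}4|\nabla y|^2+(\alpha-\ta)u+\ta h\Big].
\end{equation}

The function $y$ is bounded and has zero mean. Test the differences of the two equations in \eqref{eq:1} with $\calN y$ and with $y$, respectively. Since $\beta$ is monotone,
\[
 \frac12\|y(t)\|_*^2+\int_0^t\|\nabla y\|^2\le\int_0^t\!\io\big(\chi uy+\lambda y^2\big).
\]
Multiplying by $M$ and adding \eqref{rel:1} gives \eqref{rel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
The inequality $\ln r\le2(\sqrt r-1)$ gives
\[
 h\ge\big(\sqrt\sigma-\sqrt{\ts}\big)^2\ge\frac{u^2}{2(\sigma+\ts)}\ge\frac{u^2}{4K+2|u|},\qquad\text{hence}\qquad\min\{u^2,|u|\}\le(4K+2)h.
\]
Where $|u|\le1$, Lipschitz continuity of $\alpha$ bounds $|(\alpha-\ta)u|+|uy|$ by $C(u^2+y^2)$. Where $|u|>1$, boundedness of $\alpha$ and $y$ bounds the same quantity by $C|u|$. The integrand on the right of \eqref{rel} is therefore at most $C(h+y^2)$. Since $C\|y\|^2\le\|\nabla y\|^2+\frac{C^2}4\|y\|_*^2$, we arrive at
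\[
 0\le\calR(t)\le C\int_0^t\calR\qquad\text{for a.e.\ }t\in(0,T_0).
\]
As $\calR$ is essentially bounded, Gr\"onwall's lemma gives $\calR=0$. Thus $\fhi=\tp$ and $\sigma=\ts$, and then $\mu=\tm$ by \eqref{eq:1}.
\end{proof}

\end{document}
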